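\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\cB}{\mathscr B}

\title{A short proof of sharp $s$-nice recurrence\\ without the van der Corput property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farhangi recently found, for each $s>2$, a set of integers that is $t$-nicely recurrent precisely when $t\ge s$ and is not a van der Corput set, the witnessing measure having an atom of the optimal mass $(s-2)/(2s-2)$ at zero.
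That proof rests on the density Frankl--R\"odl theorem.
We give a short, self-contained proof that does not use it.
Instead of flipping a prescribed number of bits, we resample a prescribed number of coordinates in a product of large cyclic groups.
The recurrence estimate then comes down to the concavity of one function of one variable, and it gives the exact exponent with no Cartesian-power argument.
\end{abstract}

\section{Introduction}

Throughout, a p.p.s.\ $(X,\cB,\mu,T)$ is an invertible measure-preserving transformation of a standard probability space.
On $\T=\R/\Z$ we put $\ee(\theta)=e^{2\pi i\theta}$ and $\widehat\sigma(r)=\int_\T\ee(-r\theta)\,d\sigma(\theta)$.
This note compares two properties of a set of integers.

\begin{definition}
Let $R\subseteq\N$.
\begin{enumerate}
\item For $t>0$, we call $R$ a \textbf{set of $t$-nice recurrence} if
\[
 \limsup_{r\to\infty,\ r\in R}\mu(A\cap T^rA)\ge\mu(A)^t
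\]
whenever $(X,\cB,\mu,T)$ is a p.p.s.\ and $\mu(A)>0$.
\item We call $R$ a \textbf{van der Corput (vdC) set} if no probability measure on $\T$ whose Fourier transform vanishes on $R$ has an atom at $0$.
\end{enumerate}
\end{definition}

Kamae and Mend\`es France \cite{KMF} introduced vdC sets and showed that they are sets of recurrence.
Bourgain \cite{Bourgain} disproved the converse, settling a problem of Ruzsa, and Mountakis \cite{Mountakis} showed that even strong recurrence does not imply the vdC property.
The scale of $t$-nice recurrence is due to Forrest \cite{Forrest}.
At its endpoint $t=2$ the vdC property does follow, by a theorem of Farhangi and Rodr\'iguez Mart\'in \cite{FRM}.
For every larger exponent it does not, as the following result shows.
It answers questions of Forrest and of Mountakis.

\begin{theorem}[{Farhangi \cite[Theorem 1.2]{Farhangi}}]\label{thm:main}
Let $s>2$ be real.
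Then there are a set $R_s\subseteq\N$ and a symmetric probability measure $\sigma_s$ on $\T$ with the following properties.
The set $R_s$ is a set of $t$-nice recurrence if and only if $t\ge s$, the transform $\widehat\sigma_s$ vanishes on $R_s$, and
\[
 \sigma_s(\{0\})=\beta_s:=\frac{s-2}{2(s-1)}.
\]
In particular, $R_s$ is not a vdC set.
\end{theorem}

The mass $\beta_s$ cannot be increased, and we recover this along the way.

\begin{theorem}[{Farhangi \cite[Theorem 1.3]{Farhangi}}]\label{thm:atom}
Let $s>2$.
A probability measure $\sigma$ on $\T$ whose Fourier transform vanishes on a set of $s$-nice recurrence satisfies $\sigma(\{0\})\le\beta_s$.
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}.
The hard step in \cite{Farhangi} is the density Frankl--R\"odl theorem of Benabbas, Hatami and Magen (see \cite{KOTZ}), which counts the pairs at one exact Hamming distance in a subset of $\{0,1\}^n$.
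Its proof \cite[Appendix A]{Farhangi} needs reverse hypercontractivity, estimates for Krawtchouk polynomials in three ranges of degrees, an average over two consecutive distances, and a parity reduction.
The resulting bound loses a constant factor, which is then removed with Cartesian powers.

We use a different random pair.
In a product of large cyclic groups, we add $1$ to a fixed number of randomly chosen coordinates and \emph{resample} all the others.
Up to a translation, the eigenvalues of this operation are probabilities that a random set contains a given set.
There is therefore no cancellation to estimate and no parity obstruction, and no constant is lost.
Reverse hypercontractivity is the only one of the ingredients listed above that remains.

We need it for large alphabets, with the exponent that Borell \cite{Borell} obtained for two points (see also \cite{MORSS}).
When each coordinate is kept with probability $\alpha$, Mossel, Oleszkiewicz and Sen \cite[Lemma 7.4]{MOS} give a bound for all alphabets with exponent $(2-\sqrt\alpha)/(1-\sqrt\alpha)$, and compare it with the smaller Gaussian exponent $2/(1-\alpha)$.
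Only the latter is good enough here.
We prove it in Lemma~\ref{lem:reverse} from the inequalities of Jensen and H\"older.
We have not found this version in the literature.

The rest of the argument follows earlier work, and is proved in full below.
The plan of the proof, with Chinese remainder blocks, orbit averaging and a Gaussian tail bound, is that of \cite{Farhangi}; the Chinese remainder theorem already appears in \cite{Bourgain}.
Comparing a fixed-size operator with independent noise through their eigenvalues is the strategy of Benabbas, Hatami and Magen.
The Fej\'er correction and the Riesz product are taken from \cite[Section 3]{Mountakis} and \cite[Section 3]{Farhangi}, which build on \cite{Bourgain}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:recurrence} contains the new argument: it defines $R_s$ and proves $s$-nice recurrence.
Section~\ref{sec:spectral} builds $\sigma_s$, and Section~\ref{sec:sharpness} identifies the exact exponent and the exact mass.

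\section{The construction of \texorpdfstring{$R_s$}{Rs} and \texorpdfstring{$s$}{s}-nice recurrence}\label{sec:recurrence}

Fix $s>2$ and put
\[
 p=\frac2s,\qquad \alpha=1-p,\qquad m_n=\lceil\alpha n\rceil+1,\qquad \rho=\frac{1+\alpha}2<1.
\]
Note that $\beta_s=\alpha/(1+\alpha)$.
Choose $n_0\ge3$ such that $m_n/n\le\rho$ for all $n\ge n_0$.

\subsection{A resampling inequality}

Let $G=G_1\times\dots\times G_n$ be a product of finite abelian groups with its uniform probability measure, and write $\|f\|_p=(\E f^p)^{1/p}$ for $f\ge0$.
Let $I$ be a random subset of $\{1,\dots,n\}$, and let $x,z\in G$ be uniform, with $I,x,z$ independent.
Define $y\in G$ by
\begin{equation}\label{eq:pair}
 y_i=x_i\quad(i\in I),\qquad y_i=z_i\quad(i\notin I).
\end{equation}

\begin{lemma}[Reverse hypercontractivity]\label{lem:reverse}
Suppose that $I$ contains each index independently with probability $\alpha$.
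Then, for all $f,g\colon G\to[0,\infty)$,
\[
 \E[f(x)g(y)]\ge\|f\|_p\|g\|_p.
\]
\end{lemma}

\begin{proof}
The function $h(w)=w^p+\alpha(p+\alpha w)^{-p/\alpha}$ is concave on $[0,\infty)$.
Indeed, $p+\alpha w\ge w^\alpha$ by the weighted AM--GM inequality, so for $w>0$
\[
 h''(w)=p\alpha\left((p+\alpha w)^{-(1+\alpha)/\alpha}-w^{-(1+\alpha)}\right)\le0.
\]

Let $n=1$.
The case $g=0$ is trivial, so by scaling we may assume $\E g=1$.
Then $\E[f(x)g(y)]=\E[fK]$, where $K=p+\alpha g$.
Put $a=\E g^p$ and $b=\E K^{-p/\alpha}$.
Jensen's inequality gives $a+\alpha b=\E h(g)\le h(1)=1+\alpha$, and hence $ab^\alpha\le e^{(a-1)+\alpha(b-1)}\le1$.
By H\"older's inequality with exponents $1/p$ and $1/\alpha$,
\[
 \E f^p\cdot\E g^p=a\,\E\bigl[(fK)^pK^{-p}\bigr]\le ab^\alpha\,(\E[fK])^p\le(\E[fK])^p.
\]
This is the case $n=1$.

For $n>1$, put $f_*(w)=\|f(\cdot,w)\|_p$ and $g_*(w)=\|g(\cdot,w)\|_p$ for $w\in G_n$.
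The pairs $(x_i,y_i)$ are independent.
Conditioning on $(x_n,y_n)$, and applying the inductive hypothesis followed by the case $n=1$, we get
\[
 \E[f(x)g(y)]\ge\E[f_*(x_n)g_*(y_n)]\ge\|f_*\|_p\|g_*\|_p=\|f\|_p\|g\|_p.\qedhere
\]
\end{proof}

Prescribing the size of $I$ costs almost nothing.

\begin{lemma}\label{lem:fixed}
There are numbers $\varepsilon_n\to0$, not depending on the groups $G_i$, with the following property.
If $n\ge n_0$ and $I$ is uniformly distributed among the sets of size $m_n$, then any two sets $B,B'\subseteq G$ of the same density $a$ satisfy
\[
 \Prob(x\in B,\ y\in B')\ge a^s-\varepsilon_n.
\]
\end{lemma}

\begin{proof}
Consider the operator $g\mapsto\E[g(y)\mid x]$.
Call it $\mathsf S$ for the present $I$, and $\mathsf N$ for the $I$ of Lemma~\ref{lem:reverse}.
Let $\chi$ be a character of $G$ that is nontrivial on exactly $k$ of the factors.
If $I$ contains these $k$ indices then $\chi(y)=\chi(x)$, and otherwise $\chi(y)$ has mean zero over $z$.
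Hence
\[
 \mathsf N\chi=\alpha^k\chi,\qquad \mathsf S\chi=\lambda_{n,k}\chi,\qquad\text{where }\lambda_{n,k}=\binom{m_n}{k}\Big/\binom nk\le\left(\frac{m_n}{n}\right)^k.
\]
Both eigenvalues lie in $[0,\rho^k]$, and $\lambda_{n,k}\to\alpha^k$ as $n\to\infty$ for each fixed $k$.
Therefore $\varepsilon_n:=\max_{0\le k\le n}|\lambda_{n,k}-\alpha^k|$ tends to $0$.
The characters form an orthonormal basis, so $\mathsf S-\mathsf N$ has norm at most $\varepsilon_n$ on $L^2(G)$.
By Lemma~\ref{lem:reverse},
\[
 \langle\mathbf 1_B,\mathsf S\mathbf 1_{B'}\rangle\ge\langle\mathbf 1_B,\mathsf N\mathbf 1_{B'}\rangle-\varepsilon_n\ge a^{2/p}-\varepsilon_n=a^s-\varepsilon_n.\qedhere
\]
\end{proof}

\subsection{The blocks}

Let $F_L(\theta)=\sum_{|k|<L}(1-|k|/L)\,\ee(k\theta)\ge0$ be the Fej\'er kernel.
Given $n\ge n_0$, choose distinct primes $q_1,\dots,q_n\ge n^3$ and let $Q_n$ be their product.
Define even, $q_i$-periodic functions on $\Z$ by
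\[
 \psi_i(r)=\sum_{\substack{|k|<n\\ k\equiv r\ (\mathrm{mod}\ q_i)}}(-1)^k\left(1-\frac{|k|}n\right)
 =\frac1{q_i}\sum_{l=0}^{q_i-1}F_n\!\left(\frac12+\frac l{q_i}\right)\ee\!\left(-\frac{rl}{q_i}\right).
\]
The first sum has at most one term.
Thus $\psi_i(0)=1$, $\psi_i(1)=-(1-1/n)$, and $\psi_i$ is nonzero on fewer than $2n$ residue classes modulo $q_i$.
The second sum shows that $\psi_i$ is the Fourier transform of a positive measure.
Put
\[
 \varphi_n=\frac{c_n}n\sum_{i=1}^n\psi_i,\qquad c_n=\frac{\alpha n}{m_n(1-1/n)}.
\]
Since $m_n(1-1/n)>m_n-1\ge\alpha n$, we have $0<c_n<1$.
So $\varphi_n$ is the Fourier transform of a symmetric positive measure $\eta_n$ of mass $c_n<1$.
The $n$th block is a level set of this function:
\[
 D_n=\{r\in\{1,\dots,Q_n-1\}:\varphi_n(r)=-\alpha\}.
\]
We set
\[
 R_s=\bigcup_{n\ge n_0}H_nD_n,
\]
where the positive integers $H_n\to\infty$ are specified in \eqref{eq:scales}.
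Their values play no role in this section.

\subsection{\texorpdfstring{$s$}{s}-nice recurrence from orbit averaging}

\begin{proposition}\label{prop:block}
For every $n\ge n_0$, every p.p.s.\ $(X,\cB,\mu,T)$ and every $A\in\cB$,
\[
 \max_{r\in D_n}\mu(A\cap T^rA)\ge\mu(A)^s-\varepsilon_n-\frac2n.
\]
\end{proposition}

\begin{proof}
By the Chinese remainder theorem, $G=\prod_i\Z/q_i\Z$ is the group $\Z/Q_n\Z$.
Take $(x,y)$ as in \eqref{eq:pair}, with $I$ a uniformly random set of size $m_n$.
Let $u,v\in\{0,\dots,Q_n-1\}$ be the integers representing $x$ and $y+1$.

Condition on $I$.
For $i\in I$ we have $v-u\equiv1\pmod{q_i}$.
For $i\notin I$ the difference $v-u$ is uniform modulo $q_i$, so $\psi_i(v-u)\ne0$ with probability at most $2n/q_i\le2/n^2$.
Hence, with probability at least $1-2/n$,
\[
 \varphi_n(v-u)=-\frac{c_n}n\,m_n\left(1-\frac1n\right)=-\alpha.
\]
As $\varphi_n$ is even and $\varphi_n(0)>0$, this equality forces $|v-u|\in D_n$.
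In particular $D_n$ is nonempty, and
\begin{equation}\label{eq:upper}
 \E\,\mu(T^uA\cap T^vA)\le\max_{r\in D_n}\mu(A\cap T^rA)+\frac2n.
\end{equation}

For $\omega\in X$, let $B_\omega=\{0\le w<Q_n:\omega\in T^wA\}$, regarded as a subset of $G$.
Its density $a(\omega)$ satisfies $\int a\,d\mu=\mu(A)$.
Apply Lemma~\ref{lem:fixed} to $B_\omega$ and $B_\omega-1$, and then Jensen's inequality:
\[
 \E\,\mu(T^uA\cap T^vA)=\int_X\Prob(x\in B_\omega,\ y\in B_\omega-1)\,d\mu(\omega)
 \ge\int_Xa^s\,d\mu-\varepsilon_n\ge\mu(A)^s-\varepsilon_n.
\]
Comparison with \eqref{eq:upper} finishes the proof.
\end{proof}

Applying Proposition~\ref{prop:block} to $T^{H_n}$ gives $r_n\in H_nD_n$ with $\mu(A\cap T^{r_n}A)\ge\mu(A)^s-\varepsilon_n-2/n$.
Since $r_n\ge H_n\to\infty$, the set $R_s$ is a set of $s$-nice recurrence, and hence of $t$-nice recurrence for all $t\ge s$.

\section{The spectral construction and failure of the vdC property}\label{sec:spectral}

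\subsection{A positive polynomial for each block}

Choose an integer $L_n>Q_n^2/(1-c_n)$ and put
\[
 P_n(\theta)=1-c_n+(\eta_n*F_{L_n})(\theta)+\sum_{|r|<Q_n}\frac{|r|}{L_n}\varphi_n(r)\,\ee(r\theta).
\]
This is a real, even trigonometric polynomial with frequencies in $(-L_n,L_n)$.
The convolution is nonnegative, and the last sum has absolute value at most $Q_n^2/L_n<1-c_n$.
For $0<|r|<Q_n$, the $r$th coefficient of $P_n$ is $(1-|r|/L_n)\varphi_n(r)+(|r|/L_n)\varphi_n(r)=\varphi_n(r)$.
Therefore
\begin{equation}\label{eq:poly}
 P_n>0,\qquad\widehat P_n(0)=1,\qquad\widehat P_n(r)=-\alpha\quad(r\in D_n).
\end{equation}

\subsection{The Riesz product and the measure \texorpdfstring{$\sigma_s$}{sigma s}}

We now fix the scales:
\begin{equation}\label{eq:scales}
 H_{n_0}=1,\qquad H_{n+1}=2L_nH_n.
\end{equation}
Expanding the positive even polynomial $\Pi_N(\theta)=\prod_{n=n_0}^NP_n(H_n\theta)$ produces the frequencies $\sum_nk_nH_n$ with $|k_n|<L_n$.
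These are all distinct.
Indeed, if two strings of digits first differ at the index $n$, then $0<|k_n-k_n'|<2L_n$, so the two sums are incongruent modulo $H_{n+1}$.
By \eqref{eq:poly}, it follows that $\widehat\Pi_N(0)=1$ and that $\widehat\Pi_N=-\alpha$ on $H_nD_n$ for $n_0\le n\le N$.

Let $\nu$ be a weak$^*$ limit point of the probability measures $\Pi_N(\theta)\,d\theta$.
It is a symmetric probability measure with $\widehat\nu=-\alpha$ on $R_s$.
The symmetric probability measure
\[
 \sigma_s=\frac{\alpha\delta_0+\nu}{1+\alpha}
\]
then satisfies
\begin{equation}\label{eq:witness}
 \widehat\sigma_s(r)=0\quad(r\in R_s),\qquad\sigma_s(\{0\})\ge\frac\alpha{1+\alpha}=\beta_s.
\end{equation}

\section{Sharpness of the recurrence exponent and the spectral atom}\label{sec:sharpness}

\subsection{The Gaussian obstruction}

The next statement is a form of \cite[Proposition 4.1]{Farhangi}.

\begin{proposition}\label{prop:gauss}
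Let $\kappa>2$ and $R\subseteq\N$.
Suppose that a probability measure $\sigma$ on $\T$ satisfies $\widehat\sigma=0$ on $R$ and $\sigma(\{0\})\ge\beta_\kappa$.
Then $R$ is not a set of $t$-nice recurrence for any $t<\kappa$.
\end{proposition}

\begin{proof}
Put $a=1-2/\kappa$.
Since $\beta_\kappa=a/(1+a)$, the measure $\tau=(1+a)\sigma-a\delta_0$ is a probability measure.
Thus $\operatorname{Re}\widehat\tau$ is a real, even, positive-definite sequence, equal to $1$ at $0$ and to $-a$ on $R$.
Let $\mu$ be the law on $\R^\Z$ of the centered stationary Gaussian process $(Y_k)$ with this covariance, let $T$ be the shift, and let $A_u=\{Y_0>u\}$ for $u>0$.

For $r\in R$, the variable $Y_0+Y_r$ has variance $2(1-a)=4/\kappa$.
The standard Gaussian tail bound gives
\[
 \mu(A_u\cap T^rA_u)\le\mu(Y_0+Y_r>2u)\le e^{-\kappa u^2/2}\qquad(r\in R).
\]
On the other hand, integrating the normal density over $[u,u+1]$ gives $\mu(A_u)\ge(2\pi)^{-1/2}e^{-(u+1)^2/2}$.
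If $0<t<\kappa$ and $u$ is large, then $\mu(A_u)^t>e^{-\kappa u^2/2}$, so $A_u$ violates $t$-nice recurrence.
\end{proof}

\subsection{The optimal mass and the exact exponent}

\begin{proof}[Proof of Theorem~\ref{thm:atom}]
If $\sigma(\{0\})>\beta_s$, then by continuity $\sigma(\{0\})\ge\beta_\kappa$ for some $\kappa>s$.
Proposition~\ref{prop:gauss} with $t=s$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:recurrence}, $R_s$ is a set of $t$-nice recurrence for every $t\ge s$.
By \eqref{eq:witness} and Proposition~\ref{prop:gauss} with $\kappa=s$, it is not one for any $t<s$.
Finally, $\widehat\sigma_s$ vanishes on $R_s$, and \eqref{eq:witness} together with Theorem~\ref{thm:atom} gives $\sigma_s(\{0\})=\beta_s>0$.
\end{proof}

\end{document}
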